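\documentclass[envcountsame]{llncs}

\usepackage{times,amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Flows and Submonoids of Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lohrey and Steinberg that some free
$(\Z\times\Z)$-module of finite rank has a fixed finitely generated
subsemimodule with undecidable membership problem. We also derive their
corresponding results for submonoids of $\Z\wr(\Z\times\Z)$ and of the free
metabelian group of rank $2$. A computation of a two-counter machine is
written as a flow, and one linear inequality for each rule of the machine
says where that rule may be used. The same flows give an undecidable rational
subset of every two-dimensional lamplighter group.
\end{abstract}

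\section{Introduction}

Let $G$ be a finitely generated group. The \emph{membership problem} for a
subset $P$ of $G$ is to decide whether a given word in the generators and
their inverses represents an element of $P$. It has mostly been studied for
finitely generated subgroups, finitely generated submonoids and rational
subsets. Here a subset is \emph{rational} if it can be built from finite sets
by unions, products and the passage from a set $B$ to the submonoid $B^*$ that
it generates.

For metabelian groups the subgroup case is decidable~\cite{Rom74}. Lohrey and
Steinberg~\cite{LS} showed that the submonoid case is not: both
$\Z\wr(\Z\times\Z)$ and the free metabelian group of rank $2$ contain a fixed
finitely generated submonoid with undecidable membership problem. They deduce
this from their main theorem, which is the analogous statement for
subsemimodules of free $(\Z\times\Z)$-modules. Its proof encodes a Turing
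machine by tiles. Most of the work goes into showing that any sum of tiles
with the prescribed value is a tiling without overlaps, and that this tiling
describes a computation row by row.

Two other routes to such results are known. Lohrey, Steinberg and
Zetzsche~\cite{LSZ} found an undecidable submonoid already in $\Z\wr\Z$, which
embeds in both groups above. For this stronger result they lay out the history
of a two-counter machine along a line, using seven families of generators to
update the state, copy the counters, place markers and steer the cursor. On
the side of modules, Narendran~\cite{Nar} proved that solvability of linear
systems in polynomials with non-negative coefficients is undecidable, and
Dong~\cite{DongMon} proved the analogue for monomial unknowns, with a fixed
left-hand side. These two arguments need only one variable, but they rest on
the negative solution of Hilbert's tenth problem.

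In this paper we prove the theorems of~\cite{LS} mentioned above, using only
the halting problem for two-counter machines. The simplification is that time
is not encoded at all. The two coordinates of $\Z\times\Z$ are the two
counters, and a computation is recorded as the unordered sum of its steps. So
there is no history to reconstruct and no overlap to exclude. The one
difficulty is that a subsemimodule is invariant under translation, whereas a
zero test must be confined to an axis. It is resolved by the observation that
a Laurent polynomial $F(X,Y)$ with $F\geq0$ and $(1-Y)F\leq1$, coefficient by
coefficient, must be a polynomial in $Y$ alone.

This way of enforcing the tests (Lemma~\ref{support}) is, to our knowledge,
new. The other ingredients are not. Storing counters in exponents is a
standard device, see the survey~\cite{KS}, and Lemma~\ref{flow} is the usual
cut argument for flows in a directed graph. The passage from modules to groups
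in Section~\ref{sec:modules} is that of~\cite{LS}, arranged so that it treats
both groups at once and needs no homology.

The last section reproves the remaining theorem of~\cite{LS} on groups, that
$\Z/n\Z\wr(\Z\times\Z)$ has a fixed rational subset with undecidable
membership problem. Our subset is a product of four finitely generated
submonoids. For prime $n$ a single submonoid cannot suffice,
see~\cite{DongLamp} and the work of Shafrir and Potthast cited there.

\section{Subsemimodules and submonoids}\label{sec:modules}

We identify $\Z\times\Z$ with the group $U=\{X^aY^b\mid a,b\in\Z\}$ of
monomials. A $(\Z\times\Z)$-module is then a module over the ring
$R=\Z[X^{\pm1},Y^{\pm1}]$. The \emph{degree} of $X^aY^b$ is $a+b$. For
$f,g\in R$, we write $\supp f$ for the finite set of monomials occurring in
$f$, and $f\leq g$ if $g-f$ has no negative coefficient. The
\emph{subsemimodule} generated by elements $b_1,\ldots,b_t$ of an $R$-module
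is
\[\{f_1b_1+\cdots+f_tb_t\mid f_i\in R,\ f_i\geq0\}.\]
Elements of a free module are given to an algorithm by their coordinates. The
main theorem, which we prove in Section~\ref{sec:flows}, is the following.

\begin{theorem}[Lohrey and Steinberg]\label{main}
Some free $R$-module $M$ of finite rank contains a fixed finitely generated
subsemimodule $N$ for which it is undecidable whether a given $v\in M$ belongs
to $N$.
\end{theorem}

We first draw the consequences for groups. Let $x,y$ be elements of a
metabelian group $G$, and put $[x,y]=xyx^{-1}y^{-1}$. The abelian group
$[G,G]$ becomes an $R$-module if we set $Xa=xax^{-1}$ and $Ya=yay^{-1}$.

\begin{proposition}\label{transfer}
Let $G$ be a finitely generated metabelian group with elements $x,y$ such that
$c=[x,y]$ satisfies $fc\neq0$ for all non-zero $f\in R$. Then $G$ has a fixed
finitely generated submonoid with undecidable membership problem.
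\end{proposition}

\begin{proof}
Take $M=R^r$ and $N$ as in Theorem~\ref{main}. Put $m=r+1$ and
\[H=\langle x^m,y\rangle,\qquad R'=\Z[X^{\pm m},Y^{\pm1}],\qquad
s=1+X+\cdots+X^r.\]
The group $[H,H]$ is the normal closure in $H$ of $[x^m,y]=sc$, so it equals
$R'sc$. Every element of $H$ has the form $hx^{ma}y^b$ with $h\in[H,H]$. If it
lies in $[G,G]$, then it commutes with $c$, so $X^{ma}Y^bc=c$ and $a=b=0$.
Hence $H\cap[G,G]=R'sc$.

Define an additive map $\varphi\colon M\to[G,G]$ by
\[\varphi(f_1,\ldots,f_r)=\sum_{j=1}^r f_j(X^m,Y)\,X^jc.\]
Since $s,X,\ldots,X^r$ is a basis of $R$ over $R'$, the map $\varphi$ is
injective and $\varphi(M)\cap H$ is trivial. It turns multiplication by $X$
and $Y$ into conjugation by $x^m$ and $y$. Therefore $P=\varphi(N)H$ is a
submonoid of $G$, generated by $x^{\pm m}$, $y^{\pm1}$ and the images of the
generators of $N$.

If $\varphi(v)=\varphi(u)h$ with $u\in N$ and $h\in H$, then
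$\varphi(v-u)=h\in\varphi(M)\cap H$, and so $v=u$. Thus $\varphi(v)\in P$ if
and only if $v\in N$. As a word for $\varphi(v)$ can be computed from $v$,
membership in $P$ is undecidable.
\qed
\end{proof}

The wreath product $\Z\wr(\Z\times\Z)$ is the group $R\rtimes U$, with
multiplication $(f,w)(f',w')=(f+wf',ww')$.

\begin{corollary}\label{groups}
The group $\Z\wr(\Z\times\Z)$ and the free metabelian group of rank $2$ each
have a fixed finitely generated submonoid with undecidable membership problem.
\end{corollary}

\begin{proof}
In $R\rtimes U$ take $x=(0,X)$ and $y=(1,Y)$. Then $fc=(f\cdot(X-1),1)$, which
is non-trivial for $f\neq0$. The free metabelian group maps to $R\rtimes U$ by
sending its two free generators to $x$ and $y$, so these generators also
satisfy the hypothesis of Proposition~\ref{transfer}.
\qed
\end{proof}

\section{Flow problems}\label{sec:flows}

A \emph{two-counter machine} has two counters with values in $\N$ and a finite
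set $Q$ of states, including an initial state $q_0$ and a final state $q_f$.
The final state has no instruction. Every other state $p$ has exactly one,
which refers to one of the counters and is of one of two kinds:
\begin{itemize}
\item increment the counter and go to $q$;
\item if the counter is zero, go to $q$; otherwise decrement it and go to $q'$.
\end{itemize}
We call the counters $X$ and $Y$, and identify the configuration with state
$p$ and counter values $a,b$ with the element $X^aY^bp$ of the free $R$-module
on $Q$. One step of the machine is denoted by $\to$, and a finite sequence of
steps by $\to^*$. The only result that we quote is the following.

\begin{theorem}[Minsky~\cite{Min}]\label{minsky}
There is a two-counter machine for which it is undecidable, given $a\in\N$,
whether $X^aq_0\to^*q_f$.
\end{theorem}

(Take the simulation of a universal Turing machine
from~\cite[Chapter~14]{Min}, and let it empty both counters before it stops.)
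Fix this machine. We rewrite its instructions as \emph{rules}
$(\alpha,\beta,E)$, where $\alpha,\beta$ are configurations and
$E\subseteq\{X,Y\}$. If the instruction at $p$ refers to the counter
$S\in\{X,Y\}$, it gives either the first of the following rules or the other
two:
\[
\begin{array}{ll}
\text{increment:}\quad & (p,\ Sq,\ \{X,Y\}),\\
\text{decrement:}\quad & (Sp,\ q',\ \{X,Y\}),\\
\text{zero test:}\quad & (p,\ q,\ \{X,Y\}\setminus\{S\}).
\end{array}
\]
Let $(\alpha_i,\beta_i,E_i)$, $1\leq i\leq k$, be all the rules. The steps of
the machine are then exactly
\[w\alpha_i\to w\beta_i\qquad(1\leq i\leq k,\ w\in E_i^*),\]
where $E_i^*$ is the submonoid of $U$ generated by $E_i$. The first lemma says
that a computation exists if and only if there is a unit flow along steps.

\begin{lemma}\label{flow}
A configuration $\gamma$ satisfies $\gamma\to^*q_f$ if and only if
\begin{equation}\label{eq:flow}
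\gamma-q_f=\sum_{i=1}^kf_i(\alpha_i-\beta_i)
\end{equation}
for some $f_i\geq0$ with $\supp f_i\subseteq E_i^*$. In that case the $f_i$
can be chosen with all coefficients in $\{0,1\}$.
\end{lemma}

\begin{proof}
A shortest computation from $\gamma$ to $q_f$ repeats no step. Adding up
$w\alpha_i-w\beta_i$ over its steps gives \eqref{eq:flow} with coefficients in
$\{0,1\}$.

Conversely, let $\lambda(v)$ be the sum of the coefficients in $v$ of the
configurations reachable from $\gamma$. No step leaves this set of
configurations, so $\lambda(w\alpha_i-w\beta_i)\leq0$ for all $w\in E_i^*$.
Hence \eqref{eq:flow} gives $\lambda(q_f)\geq\lambda(\gamma)=1$, and $q_f$ is
reachable.
\qed
\end{proof}

The second lemma expresses the condition on supports by a linear inequality.

\begin{lemma}\label{support}
Let $E\subseteq\{X,Y\}$ and let $\sigma\in R$ be the sum of the elements of
$E$.
\begin{enumerate}
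\item[(a)] If $F\geq0$ and $(1-\sigma)F\leq1$, then $\supp F\subseteq E^*$.
\item[(b)] For $d\in\N$, the sum $F$ of all monomials in $E^*$ of degree at
most $d$ satisfies $(1-\sigma)F\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the inequality as $F\leq1+\sigma F$. In (a) it shows that each
$w\in\supp F$ other than $1$ equals $Sw'$ with $S\in E$ and $w'\in\supp F$.
Since $w'$ has smaller degree and $\supp F$ is finite, induction on the degree
gives $w\in E^*$. In (b) every monomial of $F$ has coefficient $1$, and it
either equals $1$ or occurs in $\sigma F$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
Let $\sigma_i$ be the sum of the elements of $E_i$. Let $M$ be the free
$R$-module on $Q$ and $k$ new symbols $z_1,\ldots,z_k$, and let $N$ be the
subsemimodule generated by
\[\alpha_i-\beta_i+(1-\sigma_i)z_i,\qquad(1-\sigma_i)z_i,\qquad z_i
\qquad\quad(1\leq i\leq k).\]
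By Theorem~\ref{minsky} it suffices to show that, for every configuration
$\gamma$,
\[\gamma-q_f+z_1+\cdots+z_k\in N\quad\Longleftrightarrow\quad\gamma\to^*q_f.\]
Denote the coefficients of the three generators by $f_i,g_i,h_i\geq0$. The
coordinates in $Q$ give \eqref{eq:flow}, and the coordinate $z_i$ gives
$(1-\sigma_i)(f_i+g_i)+h_i=1$. Putting $F_i=f_i+g_i$, we see that the
left-hand side holds if and only if there are $f_i,F_i\in R$ satisfying
\eqref{eq:flow} and
\begin{equation}\label{eq:guard}
0\leq f_i\leq F_i,\qquad(1-\sigma_i)F_i\leq1\qquad\quad(1\leq i\leq k).
\end{equation}

If they exist, then $\supp f_i\subseteq\supp F_i\subseteq E_i^*$ by
Lemma~\ref{support}(a), and so $\gamma\to^*q_f$ by Lemma~\ref{flow}.
Conversely, if $\gamma\to^*q_f$, take the $f_i$ from Lemma~\ref{flow} with
coefficients in $\{0,1\}$, and take the $F_i$ from Lemma~\ref{support}(b) with
$d$ at least the degree of every monomial in the $f_i$. Then \eqref{eq:flow}
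and \eqref{eq:guard} hold.
\qed
\end{proof}

This also completes the proof of Corollary~\ref{groups}.

\section{Rational subsets of lamplighter groups}

Over $\Z/n\Z$ there are no inequalities, so both lemmas need a substitute. In
the cut argument, determinism of the machine replaces positivity. The
conditions on supports are enforced by a cursor that sweeps the plane line by
line, as in~\cite{LS}. The additional point here is that the cursor is known
to be at the origin twice, at the start and at the end, and this is enough to
locate both axes.

\begin{theorem}\label{lamplighter}
Let $K=\Z/n\Z$ with $n\geq2$, or $K=\Z$. Then membership is undecidable for a
fixed product of four finitely generated submonoids of $K\wr(\Z\times\Z)$.
\end{theorem}

\begin{proof}
Let $V$ be the free $K[X^{\pm1},Y^{\pm1}]$-module on $Q=\{p_1,\ldots,p_m\}$.
The map
\[\Bigl(\sum_{j=1}^mf_jp_j,\ X^aY^b\Bigr)\longmapsto
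\Bigl(\sum_{j=1}^mf_j(X^m,Y)X^j,\ X^{ma}Y^b\Bigr)\]
embeds $V\rtimes U$ in $K\wr(\Z\times\Z)$. So we may work in $V\rtimes U$, and
we regard $V$ and $U$ as subgroups of it.

Extend the machine to configurations with arbitrary integer exponents as
follows. If rule $i$ refers to the counter $S$, allow the step
$w\alpha_i\to w\beta_i$ whenever the exponent of $S$ in $w\in U$ is zero (for
a zero test) or non-negative (for the other rules). Each configuration still
has at most one successor, and $q_f$ has none. The steps from configurations
with non-negative exponents are unchanged.

Let $Z_S\subseteq V$ consist of the elements $\alpha_i-\beta_i$ for the zero
tests of $S$, and let $T_S$ consist of those for the increments and decrements
of $S$. Put
\begin{align*}
L={}&(Z_Y\cup\{X^{\pm1}\})^*\,(T_Y\cup\{X^{\pm1},Y\})^*\\
&\quad\cdot(T_X\cup\{X^{-1},Y^{\pm1}\})^*\,(Z_X\cup\{Y^{\pm1}\})^*.
\end{align*}
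Read a product of these letters from left to right. The letters from $U$ move
a cursor that starts at $1$, and a letter $t\in V$ read with the cursor at $w$
adds $wt$ to the first coordinate. The product lies in $V$ if and only if the
cursor ends at $1$. We claim that, for $\gamma=X^aq_0$ with $a\in\N$, we have
$\gamma-q_f\in L$ if and only if $\gamma\to^*q_f$.

Suppose that $\gamma\to^*q_f$. Then $\gamma-q_f$ is the sum of the terms
$w(\alpha_i-\beta_i)$ over the steps of the computation, and we collect these
terms as follows. The first factor of $L$ collects the zero tests of $Y$. The
second collects the other steps on $Y$, in order of increasing $Y$-exponent,
and then makes the $X$-exponent of the cursor sufficiently large. The third
collects the increments and decrements of $X$, in order of decreasing
$X$-exponent, and stops at $X$-exponent zero. The fourth collects the zero
tests of $X$ and returns to $1$. Hence $\gamma-q_f\in L$.

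Conversely, suppose that $\gamma-q_f\in L$. Since the cursor starts at $1$,
its $Y$-exponent is zero in the first factor and non-negative in the second.
Since it ends at $1$, its $X$-exponent is zero in the fourth factor and
non-negative in the third. Thus $\gamma-q_f$ is a sum of terms
$\delta-\delta'$, where $\delta\to\delta'$ is a step of the extended machine.
Let $\mu\colon V\to K$ add up the coefficients of the configurations from
which $q_f$ can be reached. For each step, $\delta\neq q_f$ and $\delta'$ is
the only successor of $\delta$, so $\mu(\delta-\delta')=0$. Therefore
$\mu(\gamma)=\mu(q_f)=1\neq0$, that is, $\gamma\to^*q_f$. This proves the
claim, and Theorem~\ref{minsky} finishes the proof.
\qed
\end{proof}

\begin{corollary}
For every non-trivial finitely generated group $G$, the group
$G\wr(\Z\times\Z)$ has a fixed rational subset with undecidable membership
problem.
\end{corollary}

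\begin{proof}
Apply Theorem~\ref{lamplighter} to a non-trivial cyclic subgroup $K$ of $G$.
\qed
\end{proof}

\end{document}
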